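\documentclass[twoside,12pt]{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=1.5in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gmu}{\boldsymbol{\mu}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Sdec}{\operatorname{Sdec}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\norm}{\operatorname{norm}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\gPGL}{\operatorname{\mathbf{PGL}}}
\newcommand{\gSL}{\operatorname{\mathbf{SL}}}
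\newcommand{\gSO}{\operatorname{\mathbf{SO}}}
\newcommand{\gGL}{\operatorname{\mathbf{GL}}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Quaternion norm forms and invariants]
{Sums of quaternion norm forms and invariants of degree $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof, in every characteristic, of Baek's theorem on the indecomposable and semi-decomposable degree $3$ invariants of $(\gSL_2)^n/\gmu$ and $(\gGL_2)^n/\gmu$, where $\gmu$ is the kernel of the product map $(\gmu_2)^n\to\gmu_2$. No flag varieties, Chow groups or Grothendieck rings are used. The cases $n=3,4$ come from the similarity of Albert forms, and the case $n\geq 5$ from one explicit family of five quaternion algebras.
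\end{abstract}

\maketitle

\section{Introduction}

A degree $d$ \emph{invariant} of an algebraic group $G$ over a field $F$ assigns to each $G$-torsor over a field $K/F$ a class in $H^d(K):=H^d(K,\Q/\Z(d-1))$, compatibly with field extensions \cite{GMS}. It is \emph{normalized} if it vanishes on the trivial torsor. We denote the group of normalized invariants by $\Inv^d(G)_{\norm}$.

For split reductive $G$, some invariants of degree $3$ come from degree $2$. The sums $\sum\beta_i\cup(x_i)$ with $\beta_i\in\Inv^2(G)_{\norm}$ and $x_i\in F^\times$ form the group $\Dec(G)$ of \emph{decomposable} invariants. For semisimple $G$, Merkurjev \cite{MerDeg} expressed the quotient $\Inv^3(G)_{\ind}=\Inv^3(G)_{\norm}/\Dec(G)$ in terms of characters. An invariant is \emph{semi-decomposable} if its value on each torsor $Z$ over each $K/F$ has the form $\sum\beta_i(Z)\cup(x_i)$, where now $x_i\in K^\times$ may depend on $Z$. The group $\Sdec(G)$ of such invariants is due to Merkurjev, Neshitov and Zainoulline \cite{MNZ}. For semisimple $G$ they identified $\Inv^3(G)_{\norm}/\Sdec(G)$ with the torsion in $\CH^2$ of the generic flag variety. Their theorem underlies the computations of $\Sdec(G)$ in \cite{Baek} and \cite{BDZ}.

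The purpose of this paper is a simpler proof of the main result of \cite{Baek}.

\begin{theorem*}[Baek]
Let $F$ be any field, $n\geq 2$, and $\gmu$ the kernel of the product map $(\gmu_2)^n\to\gmu_2$. Put $G=(\gGL_2)^n/\gmu$ and $H=(\gSL_2)^n/\gmu$. Then $\Inv^3(H)_{\ind}=\Z/2\Z$. Its subgroup $\Inv^3(G)_{\ind}$ is $\Z/2\Z$ for $n\geq3$ and $0$ for $n=2$, and
\[
\frac{\Sdec(H)}{\Dec(H)}=\begin{cases}\Z/2\Z&\text{if }n=2,3,4,\\0&\text{if }n\geq5,\end{cases}
\qquad
\frac{\Sdec(G)}{\Dec(G)}=\begin{cases}\Z/2\Z&\text{if }n=3,4,\\0&\text{otherwise.}\end{cases}
\]
For $n=3,4$, the last group is generated by an invariant whose value on the torsor given by quaternion $K$-algebras $(Q_1,\ldots,Q_n)$ is
\[
\begin{cases}[Q_1]\cup(a)+[Q_2]\cup(-1)&\text{if }n=3,\\
[Q_1]\cup(b)+[Q_2]\cup(-b)+[Q_3]\cup(-1)&\text{if }n=4,\end{cases}
\]
with $a,b\in K^\times$ depending on the torsor.
\end{theorem*}

The last assertion is stated in \cite{Baek} for $\ch F\neq2$; we do not need this restriction.

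Baek's proof combines the theorem of \cite{MNZ} with Quillen's description of $K_0$ of a product of conics, a comparison of the gamma and topological filtrations, and computations of their torsion for three and four conics. The formula for $n=4$ takes a further calculation with the chain lemma for biquaternion algebras. We use none of this. For $n=3,4$, semi-decomposability and the formulas follow together from Jacobson's theorem on Albert forms, whose short proof is included. For $n\geq5$ we write down a torsor on which semi-decomposability fails, and check this by comparing coefficients of Laurent series. This example is the main new ingredient.

Like \cite{Baek}, we rely on the description of degree $2$ invariants \cite{BM} and on Merkurjev's theorem, the latter only for the bound $|\Inv^3(H)_{\ind}|\leq2$. The comparison of $G$ with $H$, the lattice computation giving this bound, and the passage from $n=5$ to $n>5$ follow \cite{Baek} and are proved again below. The generating invariants are those of \cite[Example 11.2]{MerUn} and \cite[Example 20.3]{GMS}. Building counterexamples by adjoining variables and taking residues is an old technique; see \cite{STW}. The closest instances known to us concern other questions. Sivatski \cite{Siv} found two biquaternion algebras over $k(x)((t))((u))$ whose sum is a quaternion class and which have no common biquadratic splitting field. Qu\'eguiner-Mathieu and Tignol \cite{QT} found, in characteristic $2$, an explicit algebra of degree $8$ with nonzero $\Delta$-invariant.

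Section \ref{sec:prelim} restates the definitions in terms of quaternion algebras. Sections \ref{sec:GL} and \ref{sec:SL} give the generating invariants and the upper bound. The example is in Section \ref{sec:five}, and Section \ref{sec:proof} concludes the proof.

\section{Semi-decomposable invariants and quaternion algebras}\label{sec:prelim}

We first fix notation valid in all characteristics; see \cite[\S\S14, 16, 101]{EKM}. Let $k_*(K)$ be the Milnor ring of a field $K$ modulo $2$. The groups $h^{m+1}(K)=H^{m+1}(K,\Z/2\Z(m))$ form a graded $k_*(K)$-module, and we write $\gamma\{x\}$ for $\gamma\cup(x)$. For $m\leq2$, the only degrees we use, $h^{m+1}(K)$ is the $2$-torsion subgroup of $H^{m+1}(K)$.

An element $\chi\in h^1(K)$ is the class of a quadratic \'etale algebra. Let $N_\chi$ be its norm form and $\bar\chi\in K^\times$ a representative of its discriminant. Thus the algebra is $K[X]/(X^2-\bar\chi)$ if $\ch K\neq2$, and we take $\bar\chi=1$ if $\ch K=2$. The quaternion algebra $Q=(\chi,x)$ has class $\chi\{x\}$, which is zero exactly when $N_\chi$ represents $x$. Its norm form is $N_Q=\pf{x}N_\chi$, where $\pf{x}=\qf{1,-x}$.

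Let $I_q^m(K)$ be the usual filtration of the Witt group of even-dimensional quadratic forms. The Clifford invariant $e_2\colon I^2_q(K)\to h^2(K)$ takes $N_Q$ to $[Q]$ and has kernel $I^3_q(K)$. The Arason invariant $e_3\colon I^3_q(K)\to h^3(K)$ is additive, is unchanged when a form is scaled, and satisfies $e_3(\pf{x}q)=e_2(q)\{x\}$ for $q\in I_q^2(K)$.

Let $G$ and $H$ be as in the Theorem. The kernel of $G\to(\gPGL_2)^n$ is the central split torus $\gm^n/\gmu$. Its characters are the vectors $(m_i)\in\Z^n$ with all $m_i$ of the same parity. Such a character sends the obstruction to lifting an $n$-tuple $(Q_i)$ of quaternion algebras to $\sum m_i[Q_i]$. Hence, by Hilbert's Theorem 90, $G$-torsors over $K$ are classified by the tuples with
\[
[Q_1]+\cdots+[Q_n]=0\quad\text{in }\Br(K).
\]
Since $G/H\simeq\gm^n$, every $G$-torsor comes from an $H$-torsor. We may therefore regard $\Inv^d(G)_{\norm}$ as the subgroup of $\Inv^d(H)_{\norm}$ of invariants that depend only on the tuple.

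By \cite[Theorem 2.4]{BM}, every normalized degree $2$ invariant of $H$ is the connecting map $H^1(K,H)\to H^2(K,\gmu)$ followed by a character of $\gmu$. So the invariants $[Q_i]$ generate both $\Inv^2(H)_{\norm}$ and $\Inv^2(G)_{\norm}$. Consequently:
\begin{itemize}
\item $\Dec(G)=\Dec(H)$ consists of the invariants $\sum[Q_i]\{x_i\}$ with $x_i\in F^\times$. They vanish over every field containing the algebraic closure $\bar F$.
\item A normalized degree $3$ invariant of $G$ or $H$ is semi-decomposable if and only if each of its values has the form $\sum[Q_i]\{x_i\}$ with $x_i\in K^\times$.
\end{itemize}

\section{A degree $3$ invariant of $(\gGL_2)^n/\gmu$}\label{sec:GL}

If $\sum[Q_i]=0$, then $\sum N_{Q_i}\in I^3_q(K)$. Thus
\[
\alpha_n(Q_1,\ldots,Q_n)=e_3(N_{Q_1}+\cdots+N_{Q_n})
\]
is a normalized invariant of $G$. Its value does not change when split algebras are inserted in the tuple. In this section we compute it for $n=3,4$.

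The next lemma is Jacobson's theorem \cite{Jac}; see \cite{MS} and \cite[(16.3)]{KMRT} for arbitrary characteristic. The proof is the known pfaffian argument (cf.\ \cite{KPS}).

\begin{lemma}\label{lem:albert}
If $Q_1\otimes Q_2\simeq Q_3\otimes Q_4$, then $N_{Q_3}-N_{Q_4}=\qf{b}(N_{Q_1}-N_{Q_2})$ in the Witt group for some $b\in K^\times$.
\end{lemma}

\begin{proof}
Let $\tau$ be the product of the two conjugations on $A=Q_1\otimes Q_2$. The space $V=\{z-\tau(z)\mid z\in A\}$ has dimension $6$ \cite[(2.6)]{KMRT}. From the identity $x\otimes y-\bar x\otimes\bar y=\Trd(y)x\otimes1-1\otimes\Trd(x)\bar y$ and a dimension count,
\[
V=\{x\otimes1-1\otimes y\mid\Trd(x)=\Trd(y)\}.
\]
So $V\simeq e^\perp/Ke$ for the isotropic vector $e=(1,1)$ of $N_{Q_1}\perp-N_{Q_2}$. The induced form $\phi(x\otimes1-1\otimes y)=N_{Q_1}(x)-N_{Q_2}(y)$ has Witt class $N_{Q_1}-N_{Q_2}$. The reduced norm of $x\otimes1-1\otimes y$ is the resultant of the reduced characteristic polynomials of $x$ and $y$. These differ only in their constant terms, so $\Nrd_A=\phi^2$ as polynomials on $V$.

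The decomposition $A\simeq Q_3\otimes Q_4$ gives $\tau',V',\phi'$ in the same way. The two involutions have the same type, so $\tau'(z)=g\tau(z)g^{-1}$ for some $g=\tau(g)\in A^\times$, and $V'=gV$ \cite[(2.7)]{KMRT}. Then $\phi'(gz)^2=\Nrd_A(g)\phi(z)^2$ as polynomials on $V$. By unique factorization, $\phi'(gz)=b\phi(z)$ for a constant $b\in K^\times$.
\end{proof}

\begin{proposition}\label{prop:four}
The invariants $\alpha_3$ and $\alpha_4$ are given by the formulas in the Theorem. In particular, they are semi-decomposable.
\end{proposition}

\begin{proof}
Let $[Q_1]+\cdots+[Q_4]=0$. Eliminating $N_{Q_4}$ by Lemma \ref{lem:albert} gives
\[
N_{Q_1}+\cdots+N_{Q_4}=\pf{b}N_{Q_1}+\pf{-b}N_{Q_2}+\pf{-1}N_{Q_3}.
\]
Now apply $e_3$. For $n=3$, use the result for the tuple $(Q_1,M_2(K),Q_2,Q_3)$.
\end{proof}

\section{Indecomposable invariants of $(\gSL_2)^n/\gmu$}\label{sec:SL}

Let $T^*$ be the character group of a split maximal torus of $H$ and $W$ the Weyl group. Merkurjev's theorem \cite[Theorem 3.9 and \S3c]{MerDeg}, valid for every split semisimple group, identifies $\Inv^3(H)_{\ind}$ with the quotient of $S^2(T^*)^W$ by the subgroup generated by the elements $\frac12\sum_{\lambda\in O}\lambda^2$, where $O$ runs over the $W$-orbits in $T^*$.

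\begin{proposition}\label{prop:bound}
The group $\Inv^3(H)_{\ind}$ has order at most $2$.
\end{proposition}

\begin{proof}
Here $T^*$ consists of the $\sum m_ix_i\in\bigoplus\Z x_i$ with all $m_i$ of the same parity, and $W$ changes the signs of the $x_i$. An element of $S^2(T^*)^W$ is thus $\sum d_ix_i^2$ with $d_i\in\Z$. For $i\neq j$ the linear form $(m_i+m_j)/2$ is integral on $T^*$, whence $d_i+d_j\equiv0\pmod4$. The orbit of $2x_i$ contributes the relation $4x_i^2$, so the class of $\sum d_ix_i^2$ is determined by $d_1$ modulo $4$. If $n\geq3$, then $d_1\equiv-d_2\equiv d_3\equiv-d_1\pmod 4$, so $d_1$ is even. If $n=2$, the orbit of $x_1+x_2$ contributes $2x_1^2+2x_2^2$, so only $d_1$ modulo $2$ matters.
\end{proof}

For $n=2$ we need one more invariant. The action of $\gSL_2\times\gSL_2$ on $(M_2,\det)$ identifies $H$ with $\gSO_4$. An $H$-torsor $Z$ therefore gives a $4$-dimensional form $q$ with trivial discriminant and Clifford invariant $[Q_1]=[Q_2]$, and all forms of dimension $4$ and trivial discriminant arise in this way \cite[\S\S15.B, 29.E]{KMRT}. We have $q\simeq\qf{y}N_{Q_1}$ for some $y\in K^\times$, so
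\begin{equation}\label{eq:beta}
\beta(Z):=e_3(N_{Q_1}-q)=[Q_1]\{y\}
\end{equation}
defines an element of $\Sdec(H)$, as observed in \cite[Example 3.1]{MNZ}.

\section{Five quaternion algebras over a Laurent series field}\label{sec:five}

In this section we show that $\alpha_5$ is not semi-decomposable. All fields here are obtained from $\bar F$ by finitely many rational function and Laurent series extensions. In particular $-1$ is a square, so $\{x,x\}=0$ and the Witt groups are killed by $2$. In characteristic $2$ these fields have finite $2$-bases.

For such a field $E$, specialization and residue \cite[\S2]{Mil} form a ring homomorphism
\[
k_*\bigl(E((s))\bigr)\to k_*(E)[\epsilon]/(\epsilon^2),\qquad\xi\mapsto\xi'+\epsilon\,\partial\xi,
\]
which sends $\{x\}$ to $\{x_0\}+i\epsilon$ if $x$ has leading term $x_0s^i$. Let $\sigma_s\in h^1(E((s)))$ be the class of the equation $X^2=s$ if $\ch E\neq2$, and of $X^2+X=s^{-1}$ if $\ch E=2$. Then $\sigma_s\{s\}=0$. For each $a\in h^1(E)$ the extension $\sigma_s+a$ is totally ramified, so some uniformizer of $E((s))$ is a norm from it.

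The following rules for comparing coefficients are of a standard kind. We prove them in the form we need.

\begin{lemma}\label{lem:coeff}
Let $m\in\{1,2\}$, $\xi,\eta_j\in k_m(E((s)))$ and $\chi_j\in h^1(E)$. Suppose that $\sigma_s\xi+\sum_j\chi_j\eta_j=0$. Then:
\begin{enumerate}
\item[(a)] $\sum_j\chi_j\eta_j'=0$ in $h^{m+1}(E)$;
\item[(b)] if $\xi=0$, then $\sum_j\chi_j\,\partial\eta_j=0$ in $h^m(E)$;
\item[(c)] if all $\partial\eta_j=0$, then $\xi'=0$ in $k_m(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ch E\neq2$. Every series is its leading term times a square, so the relation reads
\[
\textstyle\sum\chi_j\eta_j'+(s)\cup\bigl(\xi'+\sum\chi_j\,\partial\eta_j\bigr)=0
\]
in Galois cohomology modulo $2$. The cohomology of $E((s))$ is free over that of $E$ with basis $1,(s)$ \cite[Part I, \S7]{GMS}, and $k_m(E)=H^m(E,\Z/2\Z)$. All three claims follow.

Let $\ch E=2$. The map $\dlog$ embeds $k_m$ in the group $Z^m\subset\Omega^m$ of closed differential forms, and $h^{m+1}=\Omega^m/(1-C)Z^m$ \cite{Kato}. Here $C$ is the Cartier operator, which kills exact forms and takes $f^2\dlog\eta$ to $f\dlog\eta$. If $\chi_j$ is the class of $X^2+X=f_j$, the hypothesis says that
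\[
\omega:=s^{-1}\dlog\xi+\textstyle\sum f_j\dlog\eta_j=\zeta-C\zeta\quad\text{for a closed form }\zeta.
\]
Each form over $E((s))$ is uniquely a Laurent series $\sum s^i(\omega_i+\theta_i\wedge\frac{ds}s)$ with $\omega_i,\theta_i$ forms over $E$. If it is closed, then $\omega_i=d\theta_i$ for odd $i$, the other coefficients are closed, and $C$ takes it to $\sum s^i(C\omega_{2i}+C\theta_{2i}\wedge\frac{ds}s)$. In particular, the term of degree $1$ in $\dlog\xi$ is $s(d\rho+\rho\wedge\frac{ds}s)$ for some $\rho$. Hence $\omega$ has no terms of degree less than $-1$, and its first coefficients are
\begin{align*}
\omega_{-1}&=\dlog\xi',&\omega_0&=d\rho+\textstyle\sum f_j\dlog\eta_j',\\
\theta_{-1}&=\dlog\partial\xi,&\theta_0&=\rho+\textstyle\sum f_j\dlog\partial\eta_j.
\end{align*}
Taking constant terms in $\omega=\zeta-C\zeta$ shows that $\omega_0$ and $\theta_0$ vanish in $h^*(E)$. This gives (a), and also (b), since $\rho=0$ when $\xi=0$. As $C$ halves degrees, a lowest term of $\zeta$ of degree less than $-1$ would survive in $\omega$. So there is none, and $\omega$ agrees with the closed form $\zeta$ in degree $-1$. Thus $\dlog\xi'=d\theta_{-1}=0$, which gives (c).
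\end{proof}

Semi-decomposability will force a pair of symbol equations to be solvable. We first arrange that they are not.

\begin{lemma}\label{lem:system}
There are a field $E$ and elements $a_1,a_2\in h^1(E)$, $b_1,b_2\in E^\times$ such that $a_1\{b_2\}+a_2\{b_1\}$ is the class of a quaternion algebra and the system
\begin{equation}\label{eq:system}
\{b_1,x\}+\{b_2,y\}=\{b_1,b_2\},\qquad a_1\{x\}+a_2\{y\}=a_1\{\bar a_2\}
\end{equation}
has no solution $x,y\in E^\times$.
\end{lemma}

\begin{proof}
Let $E_0=\bar F(p,v)$ with $p,v$ variables, and put $w=1-4p+pv$. Let $c\in h^1(\bar F(p))$ be the class of the field extension generated by a root $r$ of $X^2-X+p$; we may take $\bar c=1-4p$. Over $E_0$ the following hold.
\begin{enumerate}
\item[(i)] $c\{v\}$ is split by $E_0(\sqrt w)$. Indeed, over that field $p=N_c(r)$ and $pv=N_c(\sqrt w+2r-1)$.
\item[(ii)] $c\{v\}$ and $c\{w\}$ are linearly independent over $\Z/2\Z$. Indeed, $v$ and $w$ are distinct linear primes of $\bar F(p)[v]$. They stay prime after adjoining $r$, so norms have even order at both.
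\item[(iii)] $\{v,w\bar c\}\neq0$. Indeed, its residue at the prime $w$ is $(4p-1)/p$, which is not a square in $\bar F(p)$.
\end{enumerate}
Now set
\[
E=E_0((u)),\qquad a_1=\sigma_u,\quad a_2=c,\quad b_1=v,\quad b_2=uw.
\]
By (i), the class $a_1\{b_2\}+a_2\{b_1\}=\sigma_u\{w\}+c\{v\}$ is split by $E(\sqrt w)$. So it is a quaternion class.

Suppose that $x,y$ solve \eqref{eq:system}, and let $x_0u^i$, $y_0u^j$ be their leading terms. The residue and the specialization of the first equation are
\[
\{y_0\}=(i+1)\{v\}+j\{w\},\qquad\{v,x_0\}+\{w,y_0\}=\{v,w\}.
\]
The second equation is $\sigma_u\{x\bar c\}+c\{y\}=0$, so $c\{y_0\}=0$ by Lemma \ref{lem:coeff}(a). By (ii), $i+1$ and $j$ are even. Hence $\{y_0\}=0$ and $\partial\{y\}=0$, and Lemma \ref{lem:coeff}(c) gives $\{x_0\}=\{\bar c\}$. Therefore $\{v,\bar c\}=\{v,w\}$, contrary to (iii).
\end{proof}

Keep these data, and put $a_3=a_1+a_2$, $a_4=0$, $b_3=b_1b_2$, $b_4=1$. Over $K=E((s))((t))$, with $\sigma=\sigma_s$, define quaternion algebras by
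\[
Q_i=(\sigma+a_i,\,tb_i)\quad(1\leq i\leq4),\qquad[Q_5]=a_1\{b_2\}+a_2\{b_1\},
\]
where $Q_5$ is defined over $E$. For the rest of this section, unmarked sums run over $1\leq i\leq4$. As $\sum a_i=0$ and $\sum\{b_i\}=0$, we have
\begin{equation}\label{eq:sum}
\textstyle\sum[Q_i]=\sum a_i\{b_i\}=[Q_5].
\end{equation}
Thus $(Q_1,\ldots,Q_5)$ is a torsor under $(\gGL_2)^5/\gmu$.

\begin{proposition}\label{prop:five}
The class $\alpha_5(Q_1,\ldots,Q_5)$ is not of the form $\sum_{i=1}^5[Q_i]\{x_i\}$ with $x_i\in K^\times$.
\end{proposition}

\begin{proof}
We use the identities of Witt classes
\begin{equation}\label{eq:witt}
\pf{xy}=\pf{x}+\qf{x}\pf{y},\qquad N_{\chi+\psi}=N_\chi+\qf{\bar\chi}N_\psi.
\end{equation}
(The second is a case of the first if $\ch F\neq2$, and is the additivity of $N_\chi$ in $\chi$ if $\ch F=2$.) They give $\sum\pf{b_i}=\pf{b_1,b_2}$, $\sum N_{a_i}=\pf{\bar a_2}N_{a_1}$, and
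\[
N_{Q_i}=\bigl(\pf{t}+\qf{t}\pf{b_i}\bigr)\bigl(N_\sigma+\qf{\bar\sigma}N_{a_i}\bigr)\qquad(1\leq i\leq4).
\]
Expanding and adding, we find
\[
\sum_{i=1}^5N_{Q_i}=\qf{t}\pf{b_1,b_2}N_\sigma+\qf{\bar\sigma}\pf{\bar a_2,t}N_{a_1}+\qf{t\bar\sigma}q+\pf{t\bar\sigma}N_{Q_5},
\]
where $q=N_{Q_5}+\sum\pf{b_i}N_{a_i}$ lies in $I^3_q(E)$ by \eqref{eq:sum}. Hence
\[
\alpha_5(Q_1,\ldots,Q_5)=\sigma\{b_1,b_2\}+a_1\{\bar a_2,t\}+\gamma+[Q_5]\{t\bar\sigma\},
\]
where $\gamma=e_3(q)$ is a sum of products $\chi\{x,y\}$ defined over $E$.

Suppose the proposition is false. Eliminating $[Q_5]$ by \eqref{eq:sum}, we obtain $x_1,\ldots,x_4\in K^\times$ with
\begin{equation}\label{eq:assume}
\textstyle\sigma\{b_1,b_2\}+a_1\{\bar a_2,t\}+\gamma=\sum(\sigma+a_i)\{tb_i,x_i\}.
\end{equation}
The right side is unchanged if $x_i$ is multiplied by a power of $tb_i$ or by a norm from $\sigma+a_i$. These norms include a uniformizer of $E((s))$. So we may assume that $x_i$ is a power series in $t$ whose constant term $y_i$ is a unit of $E[[s]]$. Let $z_i\in E^\times$ be the constant term of $y_i$.

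Parts (a) and (b) of Lemma \ref{lem:coeff}, for the variable $t$ and with $\xi=0$, turn \eqref{eq:assume} into two equations over $E((s))$:
\[
\textstyle\sigma\{b_1,b_2\}+\gamma=\sum(\sigma+a_i)\{b_i,y_i\},\qquad a_1\{\bar a_2\}=\sum(\sigma+a_i)\{y_i\}.
\]
All entries of the symbols here are units of $E[[s]]$. For the variable $s$, apply part (c) to the first equation and part (a) to the second:
\[
\textstyle\{b_1,b_2\}=\sum\{b_i,z_i\},\qquad a_1\{\bar a_2\}=\sum a_i\{z_i\}.
\]
Thus $x=z_1z_3$ and $y=z_2z_3$ solve \eqref{eq:system}, a contradiction.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

Let $c\in h^1(\bar F(p))$ be the nonzero class used above, and let $L=\bar F(p)((x))((y))$. Applying Lemma \ref{lem:coeff}(b) twice shows that $c\{x,y\}\neq0$ in $h^3(L)$.

\smallskip
{\it Case}: $n=2$. Let $Q=(c,x)$ over $L$. Torsors giving the forms $N_Q$ and $\qf{y}N_Q$ have the same tuple $(Q,Q)$. By \eqref{eq:beta}, $\beta$ takes the distinct values $0$ and $c\{x,y\}$ on them. So $\beta$ lies in $\Sdec(H)$ but not in $\Inv^3(G)_{\norm}$, and
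\[
\Dec(H)=\Dec(G)\subseteq\Sdec(G)\subseteq\Inv^3(G)_{\norm}\subsetneq\Inv^3(H)_{\norm}.
\]
By Proposition \ref{prop:bound}, the first group has index at most $2$ in the last. Hence $\Sdec(G)/\Dec(G)=\Inv^3(G)_{\ind}=0$ and $\Sdec(H)/\Dec(H)=\Inv^3(H)_{\ind}=\Z/2\Z$.

\smallskip
{\it Case}: $n\geq3$. Take the algebras $(c,x)$, $(c,y)$, $(c,xy)$ and $n-3$ split algebras over $L$. By \eqref{eq:witt}, their norm forms add up to $\pf{x,y}N_c$, so $\alpha_n$ takes the value $c\{x,y\}\neq0$. Since $L\supset\bar F$, the invariant $\alpha_n$ is not decomposable. By Proposition \ref{prop:bound},
\[
\Inv^3(G)_{\ind}=\Inv^3(H)_{\ind}=\Z/2\Z,
\]
with generator $\alpha_n$. Thus $\Sdec(G)/\Dec(G)$ and $\Sdec(H)/\Dec(H)$ are both $\Z/2\Z$ if $\alpha_n$ is semi-decomposable, and both zero if it is not. For $n=3,4$ it is semi-decomposable and has the stated form, by Proposition \ref{prop:four}. For $n\geq5$ it is not, as we see by appending $n-5$ split algebras to the tuple of Proposition \ref{prop:five}. \qed

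\begin{remark}
Let $\bar X_n$ be the generic flag variety of $H$. By \cite[Theorem]{MNZ}, the torsion subgroup of $\CH^2(\bar X_n)$ is $\Inv^3(H)_{\norm}/\Sdec(H)$. It is therefore trivial for $n\leq4$ and of order $2$ for $n\geq5$. So the torsion computations on which \cite{Baek} rests are recovered as consequences of the Theorem.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Baek}
S.~Baek, \emph{Chow groups of products of Severi-Brauer varieties and invariants of degree $3$}, arXiv:1502.03023.

\bibitem{BDZ}
S.~Baek, R.~Devyatov and K.~Zainoulline, \emph{The $K$-theory of versal flags and cohomological invariants of degree $3$}, Doc. Math. \textbf{22} (2017), 1117--1148.

\bibitem{BM}
S.~Blinstein and A.~Merkurjev, \emph{Cohomological invariants of algebraic tori}, Algebra Number Theory \textbf{7} (2013), 1643--1684.

\bibitem{EKM}
R.~Elman, N.~Karpenko and A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, Amer. Math. Soc. Colloq. Publ. \textbf{56}, 2008.

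\bibitem{GMS}
S.~Garibaldi, A.~Merkurjev and J.-P.~Serre, \emph{Cohomological invariants in Galois cohomology}, Univ. Lecture Ser. \textbf{28}, Amer. Math. Soc., 2003.

\bibitem{Jac}
N.~Jacobson, \emph{Some applications of Jordan norms to involutorial simple associative algebras}, Adv. Math. \textbf{48} (1983), 149--165.

\bibitem{Kato}
K.~Kato, \emph{Symmetric bilinear forms, quadratic forms and Milnor $K$-theory in characteristic two}, Invent. Math. \textbf{66} (1982), 493--510.

\bibitem{KMRT}
M.-A.~Knus, A.~Merkurjev, M.~Rost and J.-P.~Tignol, \emph{The book of involutions}, Amer. Math. Soc. Colloq. Publ. \textbf{44}, 1998.

\bibitem{KPS}
M.-A.~Knus, R.~Parimala and R.~Sridharan, \emph{A classification of rank $6$ quadratic spaces via pfaffians}, J. Reine Angew. Math. \textbf{398} (1989), 187--218.

\bibitem{MS}
P.~Mammone and D.~B.~Shapiro, \emph{The Albert quadratic form for an algebra of degree four}, Proc. Amer. Math. Soc. \textbf{105} (1989), 525--530.

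\bibitem{MerDeg}
A.~Merkurjev, \emph{Degree three cohomological invariants of semisimple groups}, J. Eur. Math. Soc. \textbf{18} (2016), 657--680.

\bibitem{MerUn}
A.~Merkurjev, \emph{Unramified degree three invariants of reductive groups}, preprint version, \url{https://www.math.uni-bielefeld.de/lag/man/543.pdf}.

\bibitem{MNZ}
A.~Merkurjev, A.~Neshitov and K.~Zainoulline, \emph{Invariants of degree $3$ and torsion in the Chow group of a versal flag}, Compos. Math. \textbf{151} (2015), 1416--1432; arXiv:1312.0842.

\bibitem{Mil}
J.~Milnor, \emph{Algebraic $K$-theory and quadratic forms}, Invent. Math. \textbf{9} (1970), 318--344.

\bibitem{QT}
A.~Qu\'eguiner-Mathieu and J.-P.~Tignol, \emph{Descent and decomposability of algebras of exponent $2$ in characteristic $2$}, arXiv:2610.40673.

\bibitem{STW}
D.~B.~Shapiro, J.-P.~Tignol and A.~R.~Wadsworth, \emph{Witt rings and Brauer groups under multiquadratic extensions, II}, J. Algebra \textbf{78} (1982), 58--90.

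\bibitem{Siv}
A.~S.~Sivatski, \emph{On property $D(2)$ and common splitting field of two biquaternion algebras}, preprint (2007), \url{https://www.math.uni-bielefeld.de/lag/man/249.html}.

\end{thebibliography}
\end{document}
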